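# Wavelength Selection in Boundary-Induced Pattern Formation: Steep-Response Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conversion of a uniform oscillation into stationary stripes by a fixed boundary is proved for the two-gene reaction-diffusion model of Kohsokabe and Kaneko, for every sufficiently large steepness $\beta$ of the gene response. One wavelength is laid down per period, and in the continuum the wavelength $\lambda$ and the period $T$ obey $\lambda/\sqrt D=T+o(1)=2\ln(\beta/\ln\beta)+o(1)$. On a chain of cells, away from the parameter values at which a stripe gains a cell, the number of cells per stripe is obtained exactly and is independent of the boundary value. The wavelength also depends on the response time of the activator, which is absent from the stationary equations. Hence no rule built from those equations alone can select it.

---

A system far from equilibrium often admits many stable patterns, and a basic problem is to predict which one its dynamics will produce [1]. When the pattern grows out of a uniform steady state, Turing's linear analysis provides a length scale [2]. For fronts invading such a state, wavenumber selection has been established rigorously in the FitzHugh–Nagumo system [3,4].

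Less is known when the invaded state oscillates. Competition between stripes and oscillation has been analyzed near a Turing–Hopf point [5], and stripes invading a bulk oscillation have been observed in chemical experiments [6]. The problem also arises in somitogenesis, where the arrest of the segmentation clock is attributed either to an external wavefront [7] or to a diffusing repressor [8–10].

Kohsokabe and Kaneko found numerically that a fixed boundary suffices to start this conversion [11–13]. They reproduced the patterns by iterating the stationary equations as a spatial map, with three postulated rules for choosing among its branches. They also observed an approximate proportionality between $\lambda/\sqrt D$ and $T$, without deriving its coefficient. Stable discontinuous stationary solutions of systems with a non-diffusing component are known to exist [14,15], but those results do not say which one is reached from an oscillation.

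Here we solve the selection problem for the two-gene model when its response is steep. We prove that the conversion continues indefinitely and that the solution converges, and we determine the wavelength up to an additive error that vanishes as $\beta\to\infty$.

Consider the inhibitor $X$ and the activator $Y$ on the half-line $x>0$:

$$
\begin{aligned}
\partial_tX&=\Delta X-X+P, & P&=\sigma\big(\beta(Y-\tfrac12)\big),\\
\tau\,\partial_tY&=\sigma\big(\beta(Y-X)\big)-Y, & X(0,t)&=X_0,
\end{aligned}\tag{1}
$$

where $\sigma(u)=1/(1+e^{-u})$. Lengths are measured in units of $\sqrt D$, with $D$ the diffusion constant of $X$. The model of Ref. [12] is the case $\tau=1$.

We treat both the continuum, $\Delta=\partial_x^2$, and the chain of cells on which the spatial map is defined,

$$\Delta X(x)=\frac{X(x+a)-2X(x)+X(x-a)}{a^2},\qquad x=a,2a,\dots$$

The continuum is labeled $a=0$, and its points are also called cells. Define $\kappa>0$ by $\Delta e^{-\kappa x}=e^{-\kappa x}$, so that $\kappa=1$ in the continuum and $\sinh(\kappa a/2)=a/2$ on the chain. Put

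$$
\varepsilon=\frac{\ln\beta}{\beta},\quad L=\ln\frac1\varepsilon,\quad d=\tau\ln2,\quad \rho=1-e^{-d},
$$

$$
w(A)=\frac1\kappa\ln\frac{A}{\rho\varepsilon},\qquad A_*=\frac1{1+e^{-\kappa a}}.\tag{2}
$$

**Selection theorem**

Fix $a\ge0$, $0<\tau\le1$, $0<X_0\le1$, and a uniform initial state $(X,Y)=(p,q)\in[0,1]^2$ with $q<\tau\min(p,X_0,\frac12)$. On the chain, also fix $\delta_0>0$ and consider only those $\beta$ for which $w(X_0)$ and $w(A_*)$ are at distance at least $\delta_0$ from $a\mathbb Z$. For sufficiently large $\beta$ the following hold, where $o(1)$ refers to $\beta\to\infty$ and is uniform in $n$.

1. Without the boundary, the solution tends to a uniform periodic orbit. Its period is $T=2L+o(1)$ if $\tau=1$, and $T=2L+2d+o(1)$ if $\tau<1$. The successive times $t_1<t_2<\cdots$ at which the solution crosses $Y=\frac12$ are spaced by $T/2+o(1)$.

2. With the boundary, there are points $0=x_0<x_1<\cdots$ such that the solution converges to a stationary solution at every other point as $t\to\infty$. On $(x_n,x_{n+1})$ the limit has $Y\le1/\beta$ for even $n$ and $Y\ge1-1/\beta$ for odd $n$. For $n\ge1$, the cells of this stripe farther than $o(1)$ from its ends cross $Y=\frac12$ for the last time within one time unit of $t_n$.

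3. In the continuum, $x_1=w(X_0)+o(1)$, and $x_{n+1}-x_n=w(\frac12)+o(1)$ for all $n\ge1$.

4. On the chain, the first stripe has $\lfloor w(X_0)/a\rfloor$ cells, and every later stripe has exactly
$$N=\lfloor w(A_*)/a\rfloor$$
cells. As $x\to\infty$, the stationary solution approaches a solution with a period of $2N$ cells. Up to translation, this solution does not depend on $X_0$, $p$, or $q$.

The proof is given in the Supplemental Materials. It also covers initial states on the periodic orbit itself, taken at a suitable phase. The symmetry $(X,Y)\mapsto(1-X,1-Y)$ gives the corresponding theorem for $0\le X_0<1$.

Restoring $D$, the wavelength in the continuum is

$$
\frac{\lambda}{\sqrt D}=2\ln\frac{\beta}{(2-2^{1-\tau})\ln\beta}+o(1).\tag{3}
$$

For the original model, $\tau=1$, this becomes

$$
\frac{\lambda}{\sqrt D}=T+o(1).\tag{4}
$$

Thus the proportionality seen in Ref. [12] becomes exact in the steep limit, with coefficient one and no additive constant.

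The mechanism behind the proof is as follows. Suppose that the oscillating cells are in their low phase, with $X$ decaying. A cell ignites, in the sense that $Y$ begins to activate itself, when $X-Y$ falls to about $\varepsilon$. The boundary or the last frozen stripe adds a tail $Ae^{-\kappa x}$ to the inhibitor, so that

$$X-Y\simeq\varepsilon e^{-s}+Ae^{-\kappa x},$$

where $s$ is the time since the distant cells ignited. Ignition therefore sweeps from the distant cells toward the frozen stripe.

An ignited cell needs the time $d=\tau\ln2$ to reach $Y=\frac12$ and start producing inhibitor. At $s=d$ the new inhibitor stops the sweep. The new edge thus satisfies $\varepsilon e^{-d}+Ae^{-\kappa x}=\varepsilon$, which gives $x=w(A)$. This edge in turn creates a tail of amplitude $A_*$, and the process repeats with high and low exchanged.

The picture of a frozen region serving as the next boundary is due to Refs. [11,12]. A threshold on an exponential inhibitor tail was used by Pennington and Lubensky to obtain integer periods in a model of the fly eye [16]. There the front is driven by a third, long-range signal, and the cells do not oscillate.

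We now return to the spatial map. Since $\tau$ multiplies only a time derivative, the stationary equations are the same for every $\tau$. Yet by Eq. (3), changing $\tau$ from $1$ to $\frac12$ increases $\lambda/\sqrt D$ by $-2\ln(2-\sqrt2)+o(1)$. No criterion that uses only the stationary equations can give the correct wavelength in both cases.

Requiring stability does not single out a pattern either. For every $N'\le1.9N$, the infinite chain has a stable periodic pattern with $N'$ cells per stripe (see SM6). Each of these stays within the range of $X$ covered by the oscillation. At every cell it takes the stable branch with the smaller net diffusion, as the third rule of Ref. [12] requires.

In summary, boundary-induced pattern formation has been established for the model (1), and its wavelength has been derived from the dynamics. The required size of $\beta$ has not been made explicit, so the theorem does not certify the moderate values used in the simulations of Refs. [12,13]. In the continuum, the stripe widths are proved equal only up to the uniform error $o(1)$. Diffusion of the activator, the case $\tau>1$, and other kinetics are not treated.

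Equation (3) also suggests a test for a synthetic or natural circuit of this type. Speeding up the synthesis and degradation of the activator by the same factor leaves every stationary state unchanged, but should lengthen the segments that form.

## Supplemental Materials

Throughout, $\beta$ is large. Positive constants $c,C$ and errors $o(1)$ may depend on fixed parameters, but are uniform over the solutions considered. The constants do not depend on $\beta$. Solutions exist for all time and stay in $[0,1]^2$. The *mirror* of a statement is its image under $(X,Y,P)\mapsto(1-X,1-Y,1-P)$.

The operator $\mathcal L=\partial_t-\Delta+1$ obeys the comparison principle and annihilates $e^{-t}$ and $e^{-\kappa x}$. Since $\Delta e^{-\kappa x/2}\le\frac14e^{-\kappa x/2}$, the function $e^{-\kappa x/2-3t/4}$ is a supersolution. Positivity of the heat kernel gives the following fact.

**(K)** If $P\ge\frac12$ during $[t-\eta,t]$ on an interval of length $1+a$ far from the boundary, then $X(\cdot,t)\ge c(\eta,R,a)$ within distance $R$ of that interval.

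### SM1. A single cell

Starting from a time $t_0$, which is $0$ unless stated otherwise, put

$$F=Y(t_0)e^{-(t-t_0)/\tau},\qquad y=Y-F,\qquad Z=X-F,\qquad k=\beta\sigma'\big(\beta(Y-X)\big).$$

Then

$$
\tau y_t=\sigma\big(\beta(y-Z)\big)-y,\qquad y(t_0)=0.\tag{S1}
$$

**Lemma.** Fix $\nu>0$.

(a) As long as $Z\ge(1+\nu)\varepsilon$, we have $y\le1/\beta$ and $\sigma(\beta(Y-X))\le e\beta^{-1-\nu}$. We then call the cell *locked low*. The mirror condition defines *locked high*.

(b) If $\nu<1$ and $Z\le(1-\nu)\varepsilon$ on a time interval of fixed positive length, then $y\ge\beta^{-1/2}$ at its end.

(c) In the continuum, let $\mathcal D$ be a derivative in a fixed direction of the $(x,t)$ plane. If $\mathcal DZ\le-\mu<0$ on $[t',t]$ and $\mathcal Dy(t')\ge-\mu/2$, then

$$\mathcal Dy(t)\ge-\mu+\frac\mu2\exp\int_{t'}^t\frac{k-1}{\tau}.$$

*Proof.* (a) While $y\le1/\beta$, the sigmoid in (S1) is at most $e\beta^{-1-\nu}<1/\beta$. Hence $y$ cannot reach $1/\beta$.

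(b) For $y\le\frac14$, the sigmoid is at least $\psi(y)=\frac12\min(1,\beta^{\nu-1}e^{\beta y})$, and $\psi(y)\ge2y$. So $\tau y_t\ge\psi/2$. Thus $y$ passes $\beta^{-1/2}$ within the time $4(\beta^{-1/2}+\beta^{-\nu})$ and does not return during the interval.

(c) Differentiating (S1) gives $\tau(\mathcal Dy)_t=k(\mathcal Dy-\mathcal DZ)-\mathcal Dy\ge(k-1)(\mathcal Dy+\mu)$. ∎

### SM2. One half period

We now allow a time-dependent boundary value. For $0<g\le m\le\frac12$, let $\mathcal C(m,g)$ be the class of solutions such that, for some $p,q$ and all $x>0$, $t\ge0$,

$$
X(0,t)\ge m,\qquad X(x,0)\ge m,\qquad Y(x,0)\le\tau(m-g),
$$

$$
|X(x,0)-p|+|Y(x,0)-q|\le L^2e^{-\kappa x/2}.
$$

Bars denote the uniform solution starting at $(p,q)$. Put $b=p-q$ if $\tau=1$ and $b=p$ if $\tau<1$, so that $g\le b\le1$. Let $s=t-\ln(b/\varepsilon)$.

**Proposition.** Given $0<\delta<1$, there are $M,m',g'$, depending only on $a,\tau,\delta$, with the following property. For large $\beta$, each solution in $\mathcal C(m,g)$ has a number $A\in[m,1]$ such that, with $\ell=w(A)$:

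(i) $A$ lies between the infimum and the supremum of $X(0,t)$ over $t\ge L/8$, up to $o(1)$.

(ii) The cells $x\le\ell-\delta$ are locked low forever.

(iii) The mirrored solution belongs to $\mathcal C(m',g')$ when its time origin is moved to $s=d+M$ and its space origin to $x'$. Here $x'=\ell+\delta$ in the continuum, and $x'$ is the last site below $\ell+\delta$ on the chain.

*Proof.*

**Step 1: the slow phase.** Let $W$ and $V$ solve $\mathcal LW=\mathcal LV=0$ with the boundary values of $X$, and with initial values $X(x,0)$ and $e^{-\kappa x}$, respectively. Then $\Phi=X-W\ge0$ is the inhibitor generated by $P$.

Comparison gives $W\ge m\max(e^{-t},e^{-\kappa x})$. Since $F\le(m-g)e^{-t}\le(1-g/m)W$,

$$
Z\ge W-F\ge g\max(e^{-t},e^{-\kappa x}).\tag{S2}
$$

Comparison also gives $me^{-\kappa x}\le V\le e^{-\kappa x}$ and

$$
|W-pe^{-t}-V|+|F-qe^{-t/\tau}|\le3L^2e^{-\kappa x/2-3t/4}.\tag{S3}
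$$

The function $U=e^{\kappa x}V\in[m,1]$ solves $U_t=U_{xx}-2U_x$ in the continuum, and the equation of a biased random walk on the chain. Define $A$ as its value at time $L$ at the cell nearest $L/\kappa$.

Then $U=A+o(1)$ within any bounded space-time distance of this point. Otherwise, translates of $U$ would converge along a subsequence to a bounded nonconstant solution defined for all $x$ and $t$. No such solution exists, because the $L^1$ distance between the transition kernel and any fixed translate of it tends to zero at large times.

Suppose $A_1\le X(0,t)\le A_2$ for $t\ge L/8$. Then $V$ lies between $A_1e^{-\kappa x}$ and $A_2e^{-\kappa x}$, up to $e^{-\kappa x/2-3(t-L/8)/4}$. The resulting error in $A$ is $O(e^{-5L/32})$, which proves (i).

Put $z=x-\ell$. For bounded $s$ and for $z$ bounded below, the right side of (S3) is $O(L^2\varepsilon^{5/4})$. Uniformly in that region,

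$$
W-F=\varepsilon\big[e^{-s}+\rho e^{-\kappa z}+o(1)\big].\tag{S4}
$$

By (S2), we can fix $R$ so that $Z\ge8\varepsilon$ whenever $s\le-R$ or $z\le-R$. Since $e^{-d}+\rho=1$, every sufficiently small $\eta\in(0,d/10)$ satisfies

$$
e^{-d+4\eta}+\rho e^{-\kappa\delta}<1<e^{-d-4\eta}+\rho e^{\kappa\delta}.\tag{S5}
$$

Steps 2–4 hold for every such $\eta$. One choice is fixed to define $M,m',g'$.

**Step 2: the delay.** By (S2) and (S4), all cells are locked low until $s=-\eta$, when $Y=o(1)$. Since $\tau Y_t\le1-Y$, we have $Y\le\frac12-c$, and hence $P\le e^{-c\beta}$, until $s=d-2\eta$. Therefore

$$
\Phi\le e^{-c\beta}\quad(s\le d-2\eta),\qquad
\Phi\le1-e^{-(s-d+2\eta)}+o(1)\quad(s\ge d-2\eta).\tag{S6}
$$

**Step 3: ignition.** For $z\ge\delta$, (S4)–(S6) allow us to apply Lemma (b) on $[d-4\eta,d-3\eta]$. It gives $Y\ge\beta^{-1/2}$ at $s_i=d-3\eta$. Choose $R_1\ge1$ with $e^{-\eta}+\rho e^{-\kappa R_1}<1$. For $z\ge R_1$, the same conclusion holds already at $s_i=2\eta$.

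Restart the mirror of Lemma (a) at $s_i$. The mirrored $Z$ is $1-X-(1-Y(s_i))e^{-(s-s_i)/\tau}$. Until $s=d-2\eta$, it is at least $\beta^{-1/2}-C\varepsilon$. Afterward it is at least $e^{-(s-d+2\eta)}-e^{-(s-d+3\eta)}-o(1)$. So, for any fixed $M$, these cells are locked high and

$$
1-Y\le e^{-(s-s_i)/\tau}+1/\beta\qquad(s_i\le s\le d+M).\tag{S7}
$$

In particular, $P>\frac12$ for $z\ge R_1$ and $d+3\eta\le s\le d+M$.

Steps 2 and 3 also apply to the uniform solution, with $z=\infty$. Since $\eta$ is arbitrary, $\bar Y$ crosses $\frac12$ at $s=d+o(1)$. The crossing is unique because $\bar Y_t\ge c$ on $[d/2,d+M]$. For the same reason of arbitrariness of $\eta$,

$$
(1-\bar X,1-\bar Y)=\big(e^{-M},\tfrac12e^{-M/\tau}\big)+o(1)\qquad\text{at }s=d+M.\tag{S8}
$$

**Step 4: permanent arrest.** By (S2), (S4), and (S5), the cells $z\le-\delta$ are locked low until $s=d+4\eta$. Those with $z\le-R$ are locked low forever. Consider the $z$-intervals

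$$B_-=[-2-a,-1],\qquad B_+=[R_1,R_1+1+a].$$

As long as $P\le\frac12$ on $B_-$, the mirror of (K) gives $1-X\ge c_0$ on $[-1-a,R_1+1+a]$ for $t\ge1$. The constant $c_0$ depends only on $a,\tau,\delta$. Choose $M\ge2$ with $e^{-M}<c_0/2$. Then $B_+$ remains locked high after $s=d+M$.

Conversely, as long as $P\ge\frac12$ on $B_+$ from $s=d+3\eta$ onward, (K) gives

$$
X\ge c\qquad(-R\le z\le1,\ s\ge d+4\eta).\tag{S9}
$$

This keeps all cells $z\le-\delta$ locked low. Each of the two conditions on $P$ thus keeps the other strict, so there is no first time at which either fails. This proves (ii), and (S9) holds for all later times.

At $s=d+M$ and for $z\ge\delta$, (S6) and (S7) give

$$1-X\ge e^{-M-2\eta}-o(1),\qquad 1-Y\le\tau e^{-M-3\eta}+o(1).$$

Here we used $e^{-v/\tau}\le\tau e^{-v}$ for $v\ge1$. Also $1-X(x',t)\ge c_0$ forever. The first three conditions of $\mathcal C(m',g')$ therefore hold with $m'=e^{-M-7\eta/3}$ and $m'-g'=e^{-M-8\eta/3}$.

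**Step 5: distant cells stay synchronized.** Let $\|f\|=\sup_{x>0}e^{\kappa z/2}|f|$. By Gronwall's inequality, $\|X-\bar X\|$ and $\|Y-\bar Y\|$ are finite on bounded time intervals. With $\bar\Phi=\bar X-pe^{-t}$, comparison gives

$$
\|\Phi-\bar\Phi\|(t)\le\max_{[0,t]}\bar\Phi+\int_0^t\|P-\bar P\|.\tag{S10}
$$

Let $E$ be the supremum of $\|Y-\bar Y\|$ for $s\le d/2$. During this time $Y,\bar Y\le\frac12-c$, so $\|\Phi-\bar\Phi\|\le e^{-c\beta}(1+E)$. Together with (S3) and $V\le e^{-\kappa x}$, this gives for $z\ge0$

$$
|Z-\bar Z|\le\alpha e^{-t},\qquad \alpha=C(1+e^{-c\beta}E)e^{-\kappa z/2}.
$$

Since $p-q/\tau\ge g$, we also have $\bar Z_t\le-\frac g2e^{-t}$ until $s=3d/4$.

Put $\theta=4\alpha/g$. If $\theta\le d/4$, then $\bar Z(t+\theta)\le Z(t)$ and $Z(t+\theta)\le\bar Z(t)$, as long as $Z$ is evaluated at $s\le d/2$. Comparison in (S1) yields

$$y(t)\le\bar y(t+\theta),\qquad \bar y(t)\le y(t+\theta).$$

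As $|\bar y_t|\le1/\tau$, it follows that $|y-\bar y|\le C\alpha$. This bound is trivial if $\theta>d/4$. Moreover $\|F-\bar F\|=o(1)$, and the weight is at most one for $z<0$. Hence $E\le C(1+e^{-c\beta}E)$, so $E\le C$.

Next let $E'$ be the corresponding supremum for $d/2\le s\le d+M$. By (S3) and (S10), $\|X-\bar X\|\le C(1+\beta E')$. For $z\ge R_1$, both $Y-X$ and $\bar Y-\bar X$ exceed a positive constant, so the sigmoid in the $Y$ equation has slope at most $e^{-c\beta}$ between them. For $z<R_1$ the weight is bounded. Thus $E'\le C+e^{-c\beta}E'$, and $E'\le C$.

Finally,

$$|\sigma(v)-\sigma(v')|\le\frac{2|v-v'|}{1+|v'|}.$$

This is trivial if $|v-v'|\ge(1+|v'|)/2$. Otherwise $\sigma'\le e^{(1-|v'|)/2}\le2/(1+|v'|)$ between the two points. Using $\bar Y_t\ge c$, we obtain

$$
\int_{d/2}^{d+M}\|P-\bar P\|\,ds\le\int_{d/2}^{d+M}\frac{C\beta\,ds}{1+\beta|\bar Y-\frac12|}\le C\ln\beta .
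$$

By (S10), $\|X-\bar X\|+\|Y-\bar Y\|\le C\ln\beta=o(L^2)$ at $s=d+M$. This completes (iii). ∎

### SM3. Iteration

The initial state of the theorem lies in $\mathcal C(m,g)$ with $m=\min(p,X_0,\frac12)$ and $g=m-q/\tau$. All later steps take place in the single class $\mathcal C(m',g')$. Hence one lower bound on $\beta$ suffices for infinitely many steps, and the errors are uniform over them.

By (S8), after the first step $b=\frac12e^{-M}+o(1)$ if $\tau=1$, and $b=e^{-M}+o(1)$ otherwise. Successive crossings of $\bar Y=\frac12$ are separated by $M+\ln(b/\varepsilon)+d+o(1)$. This equals $L+o(1)$ or $L+d+o(1)$, respectively.

In every time interval of length $3L$, $\bar Y$ comes close to both $0$ and $1$. Its limit set therefore contains no equilibrium, and is a periodic orbit by the Poincaré–Bendixson theorem. Upward crossings occur on the transversal $\{Y=\frac12,\ X\le\frac14\}$, which a periodic orbit meets only once. This proves statement 1. By (S8) with $e^{-M}<X_0$, the orbit itself contains admissible initial states, with $m,g$ independent of $\beta$.

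Apply the Proposition at two consecutive steps. For $s\ge d+M$ and $|z|\le L/(2\kappa)$, we get $P=o(1)$ on $z\le-\delta$ and $P=1-o(1)$ on $z>\delta$. After a further time $L/8$, Duhamel's formula shows that earlier times and more distant sources contribute only $o(1)$ at $x'$.

The stationary response to a unit source on a half-line is $A_*e^{-\kappa\xi}$ at distance $\xi$ beyond its last cell. In the continuum, (i) therefore gives for the next step

$$\tfrac12e^{-2\delta}-o(1)\le A\le\tfrac12+o(1).$$

So the centers of successive windows $|z|\le\delta$ are separated by $w(\frac12)$, with error at most $\delta+o(1)$. SM4 shows that the $n$th window contains exactly one edge $x_n$. Since $\delta$ can be taken arbitrarily small, statement 3 follows.

On the chain, take $\delta<\delta_0/2$. At the first step $A=X_0+o(1)$, so the window contains no site and $x'$ is the last cell of the stripe. The next step then has $A=A_*+o(1)$, so its window contains no site either. Induction gives the cell counts in statement 4, and every cell is eventually locked.

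### SM4. The edge in the continuum

We show that all cells of a window but one are eventually locked, low on the left and high on the right. Here $\kappa=1$.

**A gradient bound.** We first check that every step starts with

$$
|Y_x(x,0)|\le L^2e^{-x/2}\qquad(x\ge L/2).\tag{S11}
$$

This is true initially. Assume it at one step, and take $z\ge L/2$ and $s\le d/2$. Interior parabolic estimates, (S3), and Step 5 give

$$|Z_x|\le C(1+t^{-1/2})e^{-t-z/2},\qquad Z_t\le-\tfrac g2e^{-t}\quad(t\ge1).$$

For the second bound we used $|P_t|\le\beta P/\tau$, which gives $\Phi_t=O(e^{-c\beta})$. For $t\le1$, (S2) gives $k\le e^{-c\beta}$, so $y_t$ and $e^{z/2}y_x$ are exponentially small at $t=1$.

Apply Lemma (c) at this fixed $z$, with $\mathcal D=C'\partial_t\pm e^{z/2}\partial_x$, $C'$ large, and $\mu=c\varepsilon$. It yields $|Y_x|\le Ce^{-z/2}$ at $s=d/2$. This persists until $s=d+M$, because then $k\le e^{-c\beta}$ and $|X_x|\le C\beta e^{-z/2}$. Thus (S11) holds at the next step.

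By (S11) and interior estimates, (S4) may be differentiated once in $z$ or $s$ on bounded sets. Also $|X_x|\le C(1+t^{-1/2})$ in the window at all times, since $P$ is bounded.

**Transversality.** Put $\gamma=\rho/100$. The kernel $G(\xi,v)=(4\pi v)^{-1/2}e^{-v-\xi^2/4v}$ satisfies

$$\frac{|G_\xi|}{G}=\frac{|\xi|}{2v},\qquad \frac{G_v}{G}=\frac{\xi^2}{4v^2}-\frac1{2v}-1.$$

Choose $r\in(0,d/2)$, depending only on $\tau$, so small that:

- $|G_\xi|\le\gamma G_v$ for $|\xi|\ge1$ and $0<v\le2r$;
- the integral of $G+G_v$ over that region is at most $1/50$;
- $e^{-2r}+\rho e^{-2}>1$.

Take $\delta\le r/20$. The cells $z\le2$ are locked low until $s=2r$, so their $P$ and $P_t$ are exponentially small until $s=d+r$. The same is true of all cells until $s=d-r$. The remaining sources lie at distance at least $1$ from the window and have age at most $2r$. Their images in the boundary contribute $O(e^{-cL^2})$. Hence, in the window and for $-2\le s\le d+r$,

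$$
|\Phi_x|\le\gamma\Phi_t+o(\varepsilon),\qquad \Phi+\Phi_t\le\tfrac1{50}+o(1).\tag{S12}
$$

For $\mathcal D=\partial_x-\gamma\partial_t$, we obtain

$$\mathcal DZ\le\varepsilon\big[\gamma e^{-s}-\rho e^{-z}+o(1)\big]\le-\rho\varepsilon/5.$$

Until $s=-2$ we have $Z\ge7\varepsilon$, so the sigmoid in (S1) is at most $e\beta^{-7}$ and $k\le e\beta^{-6}$. Thus $\mathcal Dy=o(\varepsilon)$ at $s=-2$, and Lemma (c) applies with $\mu=\rho\varepsilon/5$.

**An exponentially thin layer.** By (S9) with small $\eta$, for each $r'>0$ there is $c(r')>0$ such that $X\ge c(r')$ in the window for $s\ge d+r'$. Put $r_1=\min(r,c(r))/10$. The variable $u=\beta(Y-X)$ obeys

$$
\tau u_t=\beta\big[\sigma(u)-X-\tau X_t\big]-u.\tag{S13}
$$

For $d+r_1/2\le s\le d+r$, (S12) gives $c_1\le X+\tau X_t\le1/20$ with $c_1>0$. Fix $K\ge3$ with $\sigma(-K)<\min(c_1/2,r_1)$. During this interval, a cell outside the band $|u|\le K$ cannot enter it.

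Let $J$ be the set of cells of the window that are in the band at $s=d+r_1$. They have had $k\ge c\beta$ for the time $r_1/2$, so Lemma (c) gives $Y_x,u_x\ge e^{c\beta}$ on $J$. The ends of the window are locked low and high. Hence $J$ is a single interval of length at most $e^{-c\beta}$, with $u<-K$ to its left and $u>K$ to its right.

To the left of $J$, (S6) with small $\eta$ gives $Y<X\le2r_1$ at $s=d+r_1$. Since $\sigma(u)<r_1$, we still have $Y\le2r_1$ at $s=d+r$. From then on $X\ge10r_1$, so Lemma (a), restarted at this time, locks these cells low forever.

To the right of $J$, $\sigma(u)\ge0.95$ until $s=d+r$, when $Y\ge0.8(1-e^{-r})$. Free relaxation toward $1$ from this value stays above $0.8(1-e^{-(s-d)})$. Production is negligible for $z\le-\delta$ and before $s=d-o(1)$, so in the window

$$
X\le\int_0^{s-d}e^{-v}\Big(\frac12+\frac{\delta}{\sqrt{\pi v}}\Big)dv+o(1)\le\frac{1-e^{-(s-d)}}2+\delta+o(1).
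$$

Since $\delta\le r/20$, the mirror of Lemma (a) locks these cells high forever.

**Collapse of the layer.** While $Y_x\ge2|X_x|$,

$$
\tau(Y_x)_t=k(Y_x-X_x)-Y_x\ge(k/2-1)Y_x.\tag{S14}
$$

So $Y_x\ge e^{c\beta}$ still holds on $J$ at $s=L$, with a smaller $c$.

For $s\ge L/2$ and $|z|\le L/2$, $P$ is exponentially close to $0$ on the left of $J$ and to $1$ on its right. Since $|P_t|\le\beta P(1-P)/\tau$ and $J$ is exponentially short, $\int_{|z|\le L/2}|P_t|\,dz\le e^{-c\beta}$. Duhamel's formula from $s=L/2$ and its time derivative then give

$$X=\tfrac12+o(1),\qquad X_t=o(1)\qquad\text{on }J,\text{ uniformly for }s\ge L.$$

By (S13), the nonempty compact sets $J(s)=\{x\in J:|u|\le1\}$ decrease with $s\ge L$. Their cells have had $k\ge c\beta$ throughout $[L,s]$, so (S14) gives $u_x\ge e^{c\beta(1+s-L)}$ on them. They are therefore intervals shrinking to one point, which we call $x_n$.

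Any other cell of $J$ eventually has $u<-1$ permanently if it lies to the left of $x_n$, and $u>1$ if it lies to the right. One time unit later it has $Y\le0.4$ or $Y\ge0.6$, respectively. Lemma (a) or its mirror then locks it forever.

### SM5. Convergence

Every cell other than the $x_n$ is eventually locked. Both $k$ and $dP/dY$ are then eventually at most $\frac14$. Write $\Omega_f=\limsup_{t\to\infty}f-\liminf_{t\to\infty}f$. For these cells,

$$\Omega_Y\le\tfrac14(\Omega_X+\Omega_Y),\qquad \Omega_P\le\tfrac14\Omega_Y.$$

Duhamel's formula and Fatou's lemma give $\sup\Omega_X\le\operatorname{ess\,sup}\Omega_P$. Thus $\sup\Omega_X\le\frac1{12}\sup\Omega_X$, and all three quantities vanish.

The limit is stationary, by passage to the limit in the integral equations. The bounds on $Y$ follow from Lemma (a). The last crossing times follow from Step 2, (S7), and (ii) at the next step. This proves statement 2.

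On the chain, apply the same three inequalities to the difference of two stationary solutions on $a\mathbb Z$. They show that two such solutions coincide if their cells are locked with the same sequence of types. All limits of translates of our pattern by multiples of $2Na$ have the same sequence, consisting of alternating blocks of $N$ cells. They therefore equal one solution of period $2Na$, which is determined by that sequence. This completes statement 4 and the proof of the theorem. ∎

### SM6. Other stable periodic patterns

We use a contraction argument of the kind familiar for networks of bistable units [17]. On $a\mathbb Z$, let $S$ consist of alternating blocks of $N'$ zeros and $N'$ ones, where $1\le N'\le1.9N$. Put $X^S=(1-\Delta)^{-1}S$.

The kernel of $(1-\Delta)^{-1}$ is proportional to $e^{-\kappa|x|}$, and each cell is within $(N'/2+1)a$ of a cell of the other type. Hence $|X^S-S|\ge c\varepsilon^{0.95}$. Antisymmetry about the block edges and the maximum principle show that $X^S-\frac12$ has the sign of $S-\frac12$ and modulus at least $c$.

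If $\sup|Y-S|\le1/\beta$, then $X=(1-\Delta)^{-1}P$ differs from $X^S$ by at most $e^{-c\beta}$, and $\beta|Y-X|\ge c\beta^{0.05}$. So $Y\mapsto\sigma(\beta(Y-X))$ is a contraction of this ball into itself. Its fixed point is a stationary solution of period $2N'a$. It is asymptotically stable in the supremum norm, because both sigmoid slopes are $o(1)$.

Its values of $X$ stay at distance at least $c\varepsilon^{0.95}$ from $0$ and $1$, whereas the uniform oscillation comes within $O(\varepsilon)$ of both. Finally, $|\Delta X|=|X-P|<\frac12$ at each cell, while the other stable branch would give $|X-P|>\frac12$. This is the rule of smallest net diffusion. ∎
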